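\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\Qbar{\overline{\mathbb Q}}
\def\PP{{\mathcal P}}
\def\s{{\mathbf s}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\title{\bf Poles, Residues and Values of\\ Multiple Dedekind Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
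We determine the polar divisor of Horozov's multiple Dedekind zeta functions for every number field, every depth and every choice of positive cones. All poles are simple, and we compute their residues. As a consequence we prove Horozov's conjecture on the multiple residue at $(1,\dots,1)$. His second conjecture predicts that multiple Dedekind zeta values are periods. We show that, if Andr\'e's generalized period conjecture holds, this prediction fails for every totally imaginary field of degree at least $4$. An explicit counterexample is then $\sum_{a,b\geq1}(a^4+b^4)^{-2}$.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The multiple zeta function
$$\zeta(s_1,\dots,s_m)=\sum_{0<n_1<\dots<n_m}n_1^{-s_1}\cdots n_m^{-s_m}$$
is meromorphic on $\C^m$ (see \cite{Zh}, \cite{AET}), and Akiyama, Egami and Tanigawa \cite{AET} found the exact list of its poles. We solve the same problem for the analogue over number fields introduced by Horozov \cite{H1}.

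We start with the definition. Let $K$ be a number field of degree $n$, with norm $N$ and embeddings $\sigma_1,\dots,\sigma_n$ into $\C$, and let $\N=\{1,2,\dots\}$. A {\it positive cone} of dimension $d\geq1$ is a set
$$C=\N\{e_1,\dots,e_d\}=\{a_1e_1+\dots+a_de_d\mid a_k\in\N\},$$
where $e_1,\dots,e_d\in{\cal O}_K$ are linearly independent over $\Q$ and $\Re\sigma_i(e_k)>0$ for all $i,k$. These are the positive unimodular simple cones of \cite{H1}. For $\s_j=(s_{1,j},\dots,s_{n,j})\in\C^n$ put $y^{-\s_j}=\prod_i\sigma_i(y)^{-s_{i,j}}$, with principal branches, and $\tr\s_j=\sum_is_{i,j}$. The multiple Dedekind zeta function of the positive cones $C_1,\dots,C_m$ is
\begin{equation}\label{eq def}
Z(\s)=\zeta_{K;C_1,\dots,C_m}(\s_1;\dots;\s_m)
=\sum_{\alpha_1\in C_1}\cdots\sum_{\alpha_m\in C_m}\gamma_1^{-\s_1}\cdots\gamma_m^{-\s_m},
\qquad\gamma_j=\alpha_1+\dots+\alpha_j.
\end{equation}

By \cite[Theorem 4.2]{H1}, the function $Z$ continues to $\C^{nm}$ outside the hyperplanes on which a sum of some of the variables is an integer. This allows $2^{nm}-1$ directions for the poles. Shorter lists of possible poles can be extracted from the general theory of Shintani-type series, developed by Essouabri \cite{Es}, Komori \cite{Ko} and L\'opez \cite{Lo}. Such lists do not decide which hyperplanes really are poles. For another family of Shintani-type series, the zeta functions of root systems, that question is treated by Matuzas \cite{Ma}.

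Our answer is the following. Put
$$d_j=\dim C_j,\qquad D_j=d_j+\dots+d_m,\qquad L_j=\tr\s_j+\dots+\tr\s_m-D_j.$$
Call the index $j$ {\it classical} if $j=1$ or if $C_1,\dots,C_j$ all lie on one line through $0$. Then
{\it the poles of $Z$ are simple, and they are precisely the hyperplanes
$$H_{j,\nu}:\ L_j=-\nu\qquad(1\leq j\leq m,\ \ \nu=0,1,2,\dots),$$
with two exceptions: for classical $j$ one omits $\nu\geq1$ if $D_j=1$, and one omits odd $\nu\geq3$ if $D_j=2$.}

We also treat the two conjectures of \cite{H1}. The first one, \cite[Conjecture 4.4]{H1}, says that the multiple residue at $(1,\dots,1)$ is the product of the residues attached to the individual cones. It was established there in depth two, for certain cones in quadratic fields. We prove it in general.

The second one, \cite[Conjecture 4.5]{H1}, says that $Z(\s)$ is a period whenever all $s_{i,j}$ are integers greater than $1$. We show that it contradicts Andr\'e's generalization of Grothendieck's period conjecture, already in depth one, for every totally imaginary $K$ of degree at least $4$. The same applies to the assertion in \cite{H2} that multiple Dedekind zeta values are periods of mixed Tate motives. This part of the paper is conditional on Andr\'e's conjecture. The results on poles and residues are unconditional.

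\medskip
{\bf Structure of the paper:}

Section \ref{sec examples} illustrates the results on examples.

Section \ref{sec tools} contains two tools. The first is an Euler--Maclaurin expansion with Todd operators, of the kind used in \cite{GS}. The second is the key step, Proposition \ref{prop vanishing}. It turns the vanishing of a residue into the divisibility of a polynomial.

In Section \ref{sec poles} we prove the continuation (Theorem \ref{thm continuation}), determine the poles (Theorem \ref{thm poles}) and compute the multiple residue (Theorem \ref{thm residue} and Corollary \ref{cor residue}). The use of Bochner's tube theorem is borrowed from the theory of multiple Dirichlet series, see \cite{DGH}.

In Section \ref{sec values} we express certain multiple Dedekind zeta values through Eichler integrals at algebraic points without complex multiplication. This leads to Theorem \ref{thm values} and Corollary \ref{cor values}. We end with remarks on what is left open.

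\section{Examples}\label{sec examples}

\subsection{Multiple zeta functions}

{\bf Example 1.} Let $K=\Q$ and $C_j=\N$. Every index is classical and $D_j=m-j+1$. We recover the list of \cite{AET}:
$$s_m=1,\qquad s_{m-1}+s_m=2,1,0,-2,-4,\dots,\qquad s_j+\dots+s_m\in\Z_{\leq m-j+1}\quad(j\leq m-2).$$

\subsection{Cones of Gaussian integers}

{\bf Example 2.} Let $K=\Q(i)$ and $C=\N\{1+i,1-i\}$. The function $\sum_{\alpha\in C}\alpha^{-s_1}\overline\alpha^{\,-s_2}$ has its poles on the lines $s_1+s_2=2,1,0,-2,-4,\dots$. With $\delta=s_1-s_2$, Equation \eqref{eq residue} gives the residues on the first three lines as
$$\frac1\delta\sin\frac{\pi\delta}4,\qquad-\frac1{\sqrt2}\cos\frac{\pi\delta}4,\qquad-\frac\delta6\sin\frac{\pi\delta}4.$$
For $m\geq2$ copies of $C$ there are no exceptions, and every $H_{j,\nu}$ is a pole. The same is true whenever $n,m\geq2$ and all cones have dimension $n$.

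\medskip
{\bf Example 3.} The dimensions of the cones do not determine the poles. Let $m=2$ and $C_2=\N\{e\}$. For $x\in C_1$ put $z=x/e$. Expanding in powers of $1/b$, we see that the inner sum $\sum_{b\geq1}(x+be)^{-s_1}(\overline x+b\overline e)^{-s_2}$ has residue
$$e^{-s_1}\overline e^{\,-s_2}\cdot\big(\text{coefficient of $t^\nu$ in }(1+zt)^{-s_1}(1+\overline zt)^{-s_2}\big)$$
along $s_1+s_2=1-\nu$. If $z$ is rational and $\nu\geq1$, this vanishes, because the product is a polynomial of degree $\nu-1$. If $z$ is not rational, there is no such cancellation. This is the origin of the notion of a classical index.

\subsection{A cone in a quartic field}

{\bf Example 4.} Let $\xi=e^{2\pi i/8}$ and $K=\Q(\xi)$. The cone
$$C=\N\{1+\xi^{-1},1+\xi\}=(1+\xi^{-1})\,\N\{1,\xi\}$$
is positive. Since $N(1+\xi^{-1})=2$ and $N(a+b\xi)=a^4+b^4$, we have
$$\zeta_{K;C}(2,2,2,2)=\frac14\sum_{a,b\geq1}\frac1{(a^4+b^4)^2}
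=\frac1{16}\sum_{(a,b)\in\Z^2\setminus\{0\}}\frac1{(a^4+b^4)^2}-\frac{\zeta(8)}4.$$
By Theorem \ref{thm values}, Andr\'e's conjecture implies that this number is transcendental over the field generated by all periods.

\section{Analytic and algebraic tools}\label{sec tools}

\subsection{Tails of the series}

Let $K_\R=K\otimes\R$ and $\Omega=\{y\in K_\R\mid\Re\sigma_i(y)>0\text{ for all }i\}$. Let $\cal C$ be the closed convex cone spanned by the generators of $C_1,\dots,C_m$. Then ${\cal C}\setminus\{0\}\subset\Omega$, and by compactness $|\sigma_i(y)|\asymp\Tr y$ on $\cal C$. All implied constants below are locally uniform in $\s$.

In this Section we fix $j$ and write $d=d_j$, $D=D_j$. We work on the space $K_\R^{m-j+1}$, with points $y=(y_j,\dots,y_m)$ and coordinates $y_{i,l}=\sigma_i(y_l)$. An {\it operator of order $p$} is a complex homogeneous polynomial of degree $p$ in the $\partial/\partial y_{i,l}$. On $\Omega^{m-j+1}$ put
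$$\Phi_\s(y)=y_j^{-\s_j}\cdots y_m^{-\s_m}.$$

List the generators of $C_j,\dots,C_m$, in this order, as $e_1,\dots,e_D$. If $e_k$ is a generator of $C_l$, put $v_k=(0,\dots,0,e_k,\dots,e_k)$, with $e_k$ in the places $l,\dots,m$. The vectors $v_1,\dots,v_D$ are linearly independent. Let $\partial_k$ be the derivative along $v_k$. For $x\in K_\R$ put $\hat x=(x,\dots,x)$, and let $\partial_{\hat x}$ be the derivative along $\hat x$. We write $a\cdot v=\sum_ka_kv_k$. When we integrate a function of $y$ over a set of vectors $a$, we evaluate it at $y=a\cdot v$.

For $x\in\cal C$ define the {\it tail}
$$Z_j(x;\s)=\sum_{a\in\N^D}\Phi_\s(\hat x+a\cdot v).$$
With $\gamma_0=0$, we have
\begin{equation}\label{eq split}
Z(\s)=\sum_{\alpha_1,\dots,\alpha_{j-1}}\gamma_1^{-\s_1}\cdots\gamma_{j-1}^{-\s_{j-1}}\,Z_j(\gamma_{j-1};\s).
\end{equation}

For $a\in\R_{\geq0}^D$ let $r_l=r_l(a)$ be the sum of the coordinates belonging to $C_j,\dots,C_l$. When $r_j>0$, put $\mu(a)=\prod_{l\geq j}r_l^{-\Re\tr\s_l}$.

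\begin{lemma}\label{lemma bounds}
(a) If $P$ is an operator of order $p$, then $P\Phi_\s(a\cdot v)\ll r_j^{-p}\mu(a)$.

(b) Suppose that $\Re L_l>0$ for all $l>j$. Then the sum of $\mu$ over $(a_{d+1},\dots,a_D)\in\N^{D-d}$ and its integral over $\R_{\geq0}^{D-d}$ are $\ll r_j^{-d-\Re L_j}$. Consequently $\sum_{a\in\N^D}r_j^{-q}\mu(a)$ converges when $\Re L_j>-q$.
\end{lemma}

\begin{proof}
At $y=a\cdot v$ we have $|y_{i,l}|\asymp r_l\geq r_j$, which gives (a). For (b) we treat the cones $C_m,\dots,C_{j+1}$ in turn, using
$$\sum_{b\in\N^c}(r+b_1+\dots+b_c)^{-u}\leq\int_{\R_{\geq0}^c}(r+b_1+\dots+b_c)^{-u}db\ll r^{c-u}\qquad(u>c).\qedhere$$
\end{proof}

In particular, the series \eqref{eq def} converges absolutely and locally uniformly when all $\Re L_l$ are positive.

\subsection{Todd operators}

The Taylor coefficients of $\Td(t)=t/(1-e^{-t})$ are non-zero exactly in the degrees
\begin{equation}\label{eq degrees}
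0,\ 1,\ 2,\ 4,\ 6,\ 8,\dots.
\end{equation}

\begin{definition}
Let $B_\nu(x)$ be the part of order $\nu$ of the series $e^{\partial_{\hat x}}\Td(\partial_1)\cdots\Td(\partial_D)$. Let $\Sigma=\{a\in\R_{\geq0}^D\mid r_j(a)=1\}$, with the measure $da_2\cdots da_D$. We put
$$R_\nu(x;\s)=\int_\Sigma B_\nu(x)\Phi_\s.$$
\end{definition}

This is a polynomial in $x$ of degree at most $\nu$. By Lemma \ref{lemma bounds}, its coefficients are holomorphic where $\Re L_l>0$ for all $l>j$.

\begin{proposition}\label{prop expansion}
For every $q\in\N$ there is $A\geq q$ such that, for $x\in\cal C$, the difference
$$Z_j(x;\s)-\sum_{\nu<q}\frac{R_\nu(x;\s)}{L_j+\nu}$$
extends holomorphically to the domain $|\Re L_j|<q$, $0<\Re L_l<q$ $(l>j)$, and is $\ll(1+\Tr x)^A$ there.
\end{proposition}

\begin{proof}
On this domain the numbers $\Re\tr\s_l$, $l\geq j$, are bounded. Choose $A\geq q+\sum_{l\geq j}|\Re\tr\s_l|$. For $a\in\N^D$ let $Q_a$ be the part of the cube $a-[0,1]^D$ on which $r_j\geq1$. On $Q_a$ we have $r_l\asymp r_l(a)$ for all $l$. We claim that
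\begin{equation}\label{eq local}
\Phi_\s(\hat x+a\cdot v)-\sum_{\nu<q}\int_{Q_a}B_\nu(x)\Phi_\s\ \ll\ (1+\Tr x)^A\,r_j(a)^{-q}\mu(a).
\end{equation}
On the segment from $a\cdot v$ to $\hat x+a\cdot v$ we have $r_l(a)\ll|y_{i,l}|\ll(1+\Tr x)r_l(a)$. If $r_j(a)=d$, each term on the left therefore satisfies the bound separately. If $r_j(a)>d$, then $Q_a$ is the whole cube. Expand every term by Taylor's formula at $a\cdot v$, with remainders involving derivatives of $\Phi_\s$ of order $q$. The derivatives of smaller order cancel, because
$$\Td(\partial_k)\int_0^1e^{-u\partial_k}du=1.$$
The remainders have coefficients $\ll(1+\Tr x)^q$ and are evaluated on the cube or on the segment. This proves \eqref{eq local}.

By Lemma \ref{lemma bounds}(b), the sum over $a$ of the left side of \eqref{eq local} is holomorphic on the stated domain and has the stated bound. The sets $Q_a$ tile $\{r_j\geq1\}$. Finally, $B_\nu(x)\Phi_\s$ is homogeneous of degree $-L_j-D-\nu$, so for $\Re L_j>0$
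$$\int_{r_j\geq1}B_\nu(x)\Phi_\s=R_\nu(x;\s)\int_1^\infty r^{-L_j-\nu-1}dr=\frac{R_\nu(x;\s)}{L_j+\nu}.\qedhere$$
\end{proof}

\subsection{A vanishing criterion}

The next Lemma replaces an integral over $\Sigma$ by a value at one vertex.

\begin{lemma}\label{lemma vertex}
Let $\Theta$ be a linear combination of functions $\Phi_\s$ that are homogeneous of degree $-1$ and satisfy $\Re L_l>0$ for $l>j$. Then for $k\leq d$
$$\int_\Sigma\Big(\prod_{p\neq k}\partial_p\Big)\Theta=(-1)^{D-1}\Theta(v_k).$$
\end{lemma}

\begin{proof}
The integral converges absolutely by Lemma \ref{lemma bounds}. The integrand is homogeneous of degree $-D$, so radial projection turns it into the integral over $\{a_k=1\}=\R_{\geq0}^{D-1}$. Let $e_p$ be a generator of $C_l$, and let $a_p\to\infty$ with the other coordinates fixed. Then each $\Phi_\s$ occurring in $\Theta$ tends to $0$ with all its derivatives, because $\Re(\tr\s_l+\dots+\tr\s_m)>0$. Now we integrate one variable at a time.
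\end{proof}

\begin{proposition}\label{prop vanishing}
For an operator $P$ of order $\nu$ the following are equivalent:

(a) $\int_\Sigma P\Phi_\s=0$ for all $\s$ with $L_j=-\nu$ and $\Re L_l>0$ $(l>j)$;

(b) $P$ is divisible by each of $\partial_1,\dots,\partial_d$.
\end{proposition}

\begin{proof}
Assume (a) and fix $k\leq d$. Take any $\s$ with
\begin{equation}\label{eq plane}
\tr\s_j+\dots+\tr\s_m=1-\nu,\qquad\Re L_l>0\quad(l>j).
\end{equation}
A derivative $\partial/\partial y_{i,l}$ multiplies $\Phi_\s$ by a constant and raises $s_{i,l}$ by $1$. Hence $(\prod_{p\neq k}\partial_p)\Phi_\s$ is a linear combination of functions $\Phi_{\s'}$ to which (a) applies. Lemma \ref{lemma vertex}, with $\Theta=P\Phi_\s$, gives $P\Phi_\s(v_k)=0$.

The quotient $P\Phi_\s(v_k)/\Phi_\s(v_k)$ is a polynomial in $\s$ of degree at most $\nu$. Its part of degree $\nu$ is obtained from $P$ by the invertible substitution
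$$\partial/\partial y_{i,l}\longmapsto-s_{i,l}/\sigma_i(e_k).$$
The polynomial vanishes on an open part of the hyperplane in \eqref{eq plane}, so its part of degree $\nu$ is divisible by $\tr\s_j+\dots+\tr\s_m$. This linear form is the image of $-\partial_k$ under the substitution. Thus $\partial_k$ divides $P$.

Conversely, let $P=\partial_1\cdots\partial_dP'$, and let $\s$ be as in (a). The function
$$h(x)=\int_{\R_{\geq0}^{D-d}}P'\Phi_\s\Big(\hat x+\sum_{k>d}a_kv_k\Big)da_{d+1}\cdots da_D$$
is homogeneous of degree $0$ on $\Omega$. The estimates of Lemma \ref{lemma bounds} allow us to differentiate it under the integral sign. So $\int_\Sigma P\Phi_\s$ is the integral of $\partial_{e_1}\cdots\partial_{e_d}h$ over the simplex with vertices $e_1,\dots,e_d$. Since $\partial_{e_1}h$ has degree $-1$, the proof of Lemma \ref{lemma vertex} shows that this integral is $(-1)^{d-1}\partial_{e_1}h(e_1)$. That is zero, because $h$ is constant on the ray through $e_1$.
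\end{proof}

\section{Poles of multiple Dedekind zeta functions}\label{sec poles}

\subsection{Analytic continuation}

We recall Bochner's tube theorem \cite[Theorem 2.5.10]{Ho}. If $X\subset\R^p$ is open and connected, then every holomorphic function on $X+i\R^p$ extends holomorphically to the tube over the convex hull of $X$.

By the residue along $H_{j,\nu}$ we mean the restriction of $(L_j+\nu)Z$ to that hyperplane.

\begin{theorem}\label{thm continuation}
The function $Z(\s)/\big(\Gamma(L_1)\cdots\Gamma(L_m)\big)$ is entire. The residue of $Z$ along $H_{j,\nu}$ is
\begin{equation}\label{eq residue}
\sum_{\alpha_1\in C_1}\cdots\sum_{\alpha_{j-1}\in C_{j-1}}\gamma_1^{-\s_1}\cdots\gamma_{j-1}^{-\s_{j-1}}\,R_\nu(\gamma_{j-1};\s),
\end{equation}
provided that $\Re L_l>0$ for $l>j$ and that $\Re L_l$ is sufficiently large for $l<j$.
\end{theorem}

\begin{proof}
Put $u_l=\Re L_l$. These are $m$ independent affine functions of $\Re\s$. Given $j$ and $q$, take $A$ from Proposition \ref{prop expansion} and consider the box
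$$X_{j,q}:\qquad u_l>A+q\ \ (l<j),\qquad|u_j|<q,\qquad0<u_l<q\ \ (l>j).$$
Insert Proposition \ref{prop expansion} into \eqref{eq split}. Over $X_{j,q}$ we have $\Re(L_l-L_j)>A$ for $l<j$. Hence the outer sum converges even with the extra factor $(1+\Tr\gamma_{j-1})^A$, by Lemma \ref{lemma bounds} for the cones $C_1,\dots,C_{j-1}$. It follows that $Z/\prod\Gamma(L_l)$ extends holomorphically to the tube over $X_{j,q}$, and that \eqref{eq residue} holds there for $\nu<q$.

Every box meets the orthant $\R_{>0}^m$, and so does every non-empty intersection of two boxes. These intersections are convex. So the extensions glue to one function on a connected tube. Let $X$ be the convex hull of the orthant and the boxes. Suppose that $X\supset\R^{j-1}\times\R_{>0}^{m-j+1}$. Being open and convex, $X$ is then invariant under translations in the first $j-1$ coordinates. It contains $X_{j,q}$ for all $q$, hence it contains $\R^j\times\R_{>0}^{m-j}$. By induction $X=\R^m$, and Bochner's theorem finishes the proof.
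\end{proof}

\subsection{The polar divisor}

\begin{theorem}\label{thm poles}
Let $K$ be any number field and let $C_1,\dots,C_m$ be positive cones. The polar divisor of $\zeta_{K;C_1,\dots,C_m}$ is the sum, with multiplicity one, of all hyperplanes $H_{j,\nu}$ $(1\leq j\leq m,\ \nu\geq0)$ other than the following:
\begin{enumerate}
\item $j$ is classical, $D_j=1$ and $\nu\geq1$;
\item $j$ is classical, $D_j=2$ and $\nu\geq3$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm continuation} the poles are simple and are among the $H_{j,\nu}$. We decide in three Steps when the residue \eqref{eq residue} vanishes identically. Let $W\subset K_\R$ be the real span of $C_1,\dots,C_{j-1}$, with $W=0$ for $j=1$.

\medskip
(Step 1) {\it The residue vanishes if and only if $\partial_k$ divides $B_\nu(x)$ for all $x\in W$ and all $k\leq d_j$.}

The condition is sufficient by Proposition \ref{prop vanishing}. Suppose that the residue vanishes. We claim that each coefficient $R_\nu(\gamma_{j-1};\s)$ in \eqref{eq residue} vanishes. For $j=1$ there is only one term. For $j\geq2$, fix $\s_j,\dots,\s_m$ and add $(t,\dots,t)$ to $\s_{j-1}$, where $t>0$. Each term is multiplied by $N(\gamma_{j-1})^{-t}$, so we get an ordinary Dirichlet series in $t$ which is identically zero. Therefore the sum of the terms with a given value of $N(\gamma_{j-1})$ is zero. This sum is finite, since $N(y)\asymp(\Tr y)^n$ on $\cal C$. Distinct tuples $(\alpha_1,\dots,\alpha_{j-1})$ give distinct exponential functions of $(\s_1,\dots,\s_{j-1})$, and these are linearly independent. The claim follows.

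The set $C_1+\dots+C_{j-1}$ is Zariski dense in $W$. So the polynomial $R_\nu(x;\s)$ vanishes for all $x\in W$, and Proposition \ref{prop vanishing} gives the divisibility.

\medskip
(Step 2) {\it The index $j$ is not classical.}

Then there are $x\in W$ and $k\leq d_j$ with $x\notin\R e_k$. The coefficient of $t^\nu$ in $B_\nu(tx)$ is $\partial_{\hat x}^\nu/\nu!$, which is not divisible by $\partial_k$. By Step 1, every $H_{j,\nu}$ is a pole.

\medskip
(Step 3) {\it The index $j$ is classical.}

Either $W=0$, or $d_j=1$ and $W=\R e_1$. In both cases $\partial_{\hat x}\equiv0$ modulo $\partial_k$ for $x\in W$ and $k\leq d_j$. So $B_\nu(x)$ is congruent to the part of order $\nu$ of
$$\prod_{p\neq k}\Td(\partial_p).$$
The $D_j-1$ operators $\partial_p$ remain algebraically independent modulo $\partial_k$. Hence this part is non-zero exactly when $\nu$ is a sum of $D_j-1$ numbers from the list \eqref{eq degrees}. For $D_j=1$ this means $\nu=0$. For $D_j=2$ it means that $\nu$ is in the list. For $D_j\geq3$ it is always true.
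\end{proof}

\subsection{Multiple residues}

For a positive cone $C=\N\{e_1,\dots,e_d\}$ and $\s\in\C^n$ put
$$I(C;\s)=\int_{a_k\geq0,\ a_1+\dots+a_d=1}(a_1e_1+\dots+a_de_d)^{-\s}\,da_2\cdots da_d.$$

\begin{theorem}\label{thm residue}
The function $L_1\cdots L_mZ$ is holomorphic near the subspace given by $\tr\s_j=d_j$ for all $j$. On this subspace it equals $\prod_{j=1}^mI(C_j;\s_j)$.
\end{theorem}

\begin{proof}
The subspace is $L_1=\dots=L_m=0$, so holomorphy follows from Theorem \ref{thm continuation}. For $j=m$ we have $R_0(x;\s)=I(C_m;\s_m)$, independently of $x$. By \eqref{eq residue} and analytic continuation, the residue along $H_{m,0}$ is
$$I(C_m;\s_m)\,\zeta_{K;C_1,\dots,C_{m-1}}(\s_1;\dots;\s_{m-1}),$$
where the second factor is $1$ if $m=1$. On $H_{m,0}$ the functions $L_1,\dots,L_{m-1}$ coincide with those attached to $C_1,\dots,C_{m-1}$. We conclude by induction on $m$.
\end{proof}

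Setting $\s_j=(s_j,\dots,s_j)$ gives the function of $m$ variables
\begin{equation}\label{eq norm}
\zeta_{K;C_1,\dots,C_m}(s_1,\dots,s_m)=\sum_{\alpha_1,\dots,\alpha_m}N(\gamma_1)^{-s_1}\cdots N(\gamma_m)^{-s_m}.
\end{equation}

\begin{corollary}[Conjecture 4.4 of \cite{H1}]\label{cor residue}
For every number field and all positive cones,
$$\Res_{s_m=1}\cdots\Res_{s_1+\dots+s_m=m}\zeta_{K;C_1,\dots,C_m}(s_1,\dots,s_m)=\prod_{j=1}^m\Res_{s=1}\zeta_{K;C_j}(s).$$
\end{corollary}

\begin{proof}
If all $d_j=n$, then $L_j=n\big(s_j+\dots+s_m-(m-j+1)\big)$. By Theorem \ref{thm residue}, in depth $m$ and in depth $1$, both sides equal $n^{-m}\prod_jI(C_j;1,\dots,1)$.

If some $d_j<n$, then $\zeta_{K;C_j}(s)$ converges near $s=1$, and the right side is zero. On the hyperplane $s_1+\dots+s_m=m$ we have $L_1=nm-D_1>0$. So this hyperplane is not a pole, and the left side is zero too.
\end{proof}

\section{Special values and periods}\label{sec values}

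\subsection{Andr\'e's conjecture}

Let $\PP$ be the field generated by all periods in the sense of Kontsevich and Zagier \cite{KZ}. It contains $\Qbar$ and $\pi$. For a Nori motive $M$ over a field $F\subset\C$, let $G(M)\subset GL(H_B(M))$ be its motivic Galois group. The following is the generalized period conjecture of \cite[\S23.4]{An}, in the formulation of \cite[\S1.1]{BT}.

\begin{conjecture}[Andr\'e]\label{conj Andre}
$\trdeg_\Q F(\text{periods of }M)\geq\dim G(M)$.
\end{conjecture}

We apply it only to direct sums of motives $H^p(X,Y)$ of pairs of varieties. We need three standard facts. For the first two see \cite{HMS}, and for the third see \cite[\S4]{BT}.

\begin{enumerate}
\item[(M1)] The field $\PP$ is generated by the periods of the motives $H^p(X,Y)$ over $\Qbar$.
\item[(M2)] The group $G(M)$ contains the Mumford--Tate group of $M$. Let $\Pi$ be the comparison isomorphism $H_{dR}(M)\otimes_F\C\to H_B(M)\otimes\C$. Its orbit $G(M)(\C)\,\Pi$ is a variety defined over $F$, the period torsor.
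\item[(M3)] Let $M$ be the fibre, at a $\Qbar$-generic point $t\in U(\C)$, of a topologically locally trivial family over a smooth connected $\Qbar$-variety $U$, and let $F=\Qbar(t)$. Then $G(M)$ contains the monodromy group.
\end{enumerate}

The reason for (M3) is that any finite diagram of pairs over $F$ spreads out over a dense open subset of $U$, where all its maps commute with parallel transport.

\subsection{Eichler integrals at algebraic points}

Let $\HH$ be the upper half-plane and let $\ell\geq3$. The modular curve $S=\Gamma(\ell)\backslash\HH$ and its universal elliptic curve are defined over $\Qbar$. For even $w\geq4$, let $X_w\to S$ be the $(w-2)$-th fibre power of the universal curve.

We recall the classical interpretation of Eichler integrals as periods. Let $h$ be a modular form of weight $w$ for $\Gamma(\ell)$ with algebraic Fourier coefficients. By the $q$-expansion principle,
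$$(2\pi i)^{w-1}h(z)\,dz\wedge du_1\wedge\dots\wedge du_{w-2}$$
is an algebraic form of top degree on $X_w$, defined over $\Qbar$. Here $u_1,\dots,u_{w-2}$ are the coordinates on the fibre $(\C/(\Z+\Z z))^{w-2}$. Take the product of $p$ cycles $[0,z]$ and $w-2-p$ cycles $[0,1]$ in the fibre, and move it along a path from $z_1$ to $z_2$. Integration over the resulting chain shows that
\begin{equation}\label{eq Eichler}
(2\pi i)^{w-1}\int_{z_1}^{z_2}h(z)z^p\,dz,\qquad0\leq p\leq w-2,
\end{equation}
is a period of $H^{w-1}$ of $X_w$ relative to the fibres over $z_1$ and $z_2$. Imaginary quadratic points of $\HH$ give algebraic points of $S$. So {\it the integral \eqref{eq Eichler} lies in $\PP$ when $z_1$ and $z_2$ are imaginary quadratic.}

At other algebraic points the situation is different. The argument below is modelled on the known deduction from Conjecture \ref{conj Andre} that $e$ is not a period. Its first Step goes back to Bertolin \cite{Be}.

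\begin{proposition}\label{prop independence}
Assume Conjecture \ref{conj Andre}. Let $\tau_1,\dots,\tau_r\in\HH$ be algebraic numbers of degree greater than $2$, pairwise inequivalent under $GL_2(\Q)$. Let $w$ run through a finite set of even integers $\geq4$. For each $j$ and $w$, let $h_{j,w}\neq0$ be a modular form of weight $w$ for $\Gamma(\ell)$ with algebraic Fourier coefficients. Then the numbers
$$\int_i^{\tau_j}h_{j,w}(z)z^p\,dz\qquad(\text{all }j,\ \text{all }w,\ 0\leq p\leq w-2)$$
are algebraically independent over $\PP$.
\end{proposition}

\begin{proof}
Let $t_0,t_1,\dots,t_r$ be the images of $i,\tau_1,\dots,\tau_r$ in $S$. Put $F=\Qbar(t_1,\dots,t_r)$, and let $E_j$ be the elliptic curve over $t_j$.

\medskip
(Step 1) {\it The point $t=(t_1,\dots,t_r)$ is generic in $S^r$.}

The curves $E_1,\dots,E_r$ have no complex multiplication and are pairwise non-isogenous. So the Mumford--Tate group of $\bigoplus H^1(E_j)$ is generated by $SL_2^r$ and the scalars \cite{Im}, and has dimension $3r+1$. The periods of $E_j$ are $\omega_j$, $\tau_j\omega_j$ and two quasi-periods $\eta_j,\eta'_j$. Since $\tau_j$ is algebraic, Legendre's relation shows that the field of periods is generated over $F$ by the $2r+1$ numbers $\omega_j,\eta_j,\pi$. Conjecture \ref{conj Andre} now gives $\trdeg_\Q F=r$.

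\medskip
(Step 2) {\it The motive and its monodromy.}

Let $M_0$ be any finite sum of motives $H^p(X,Y)$ over $\Qbar$. Over $F$ put
$$M=M_0\oplus\bigoplus_jH^1(E_j)\oplus\bigoplus_{j,w}H^{w-1}(X_w,\,X_{w,t_0}\cup X_{w,t_j}),\qquad G=G(M)(\C).$$
Let $V_w=\operatorname{Sym}^{w-2}\C^2$ and
$$J_{j,w}(\tau)=(2\pi i)^{w-1}\int_i^\tau h_{j,w}(z)\binom z1^{w-2}dz\ \in V_w.$$
For $\gamma\in\Gamma(\ell)$ we have $J_{j,w}(\gamma\tau)=\gamma J_{j,w}(\tau)+c_{j,w}(\gamma)$, where $c_{j,w}(\gamma)=J_{j,w}(\gamma i)$. By \eqref{eq Eichler}, suitable matrix coefficients give a map $\phi$ on $G\Pi$, defined over $F$, such that
$$\phi(\Pi)=\Big(\text{periods of }M_0;\ \ \omega_j\binom{\tau_j}1;\ \ J_{j,w}(\tau_j)\Big)_{j,w}.$$
The group ${\cal A}=(SL_2\ltimes\bigoplus_wV_w)^r$ acts on the target of $\phi$: trivially on the first entry, through $SL_2^r$ on the second, and by affine maps on the third. The cocycles $c_{j,w}$ define a homomorphism $\Gamma(\ell)^r\to\cal A$.

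Apply (M3) over a dense open $U\subset S^r$. The group $\pi_1(U(\C),t)$ maps to $G$ and onto $\Gamma(\ell)^r$, so it maps to $G\times\cal A$. Let $\cal H$ be the Zariski closure of its image. Analytic continuation of the periods along loops, followed by passage to the closure, gives
\begin{equation}\label{eq equivariance}
\phi(g\Pi)=a\,\phi(\Pi)\qquad\text{for }(g,a)\in\cal H.
\end{equation}

\medskip
(Step 3) {\it The projection ${\cal H}\to\cal A$ is surjective.}

It suffices to show, for each $j$, that $\Gamma(\ell)$ is Zariski dense in $SL_2\ltimes\bigoplus_wV_w$. Its closure maps onto $SL_2$, so it meets $\bigoplus_wV_w$ in an $SL_2$-submodule. The $V_w$ are irreducible and pairwise non-isomorphic, so this submodule is the sum of some of them. If $V_w$ were missing, then $c_{j,w}$ would extend to an algebraic cocycle of the reductive group $SL_2$, and would be a coboundary. This contradicts the injectivity of the Eichler--Shimura map $M_w(\Gamma(\ell))\to H^1(\Gamma(\ell),V_w)$, see \cite[Chapter 6]{Hi}.

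\medskip
(Step 4) {\it Conclusion.}

Let $P\subset G$ be the stabilizer of the $r$ Hodge lines in the spaces $H^1_B(E_j)\otimes\C$. It has codimension $r$, since $G$ is transitive on the product of the $r$ projective lines. An element $g$ lies in $P$ exactly when, for each $j$, the corresponding vector in the second entry of $\phi(g\Pi)$ is proportional to $\binom{\tau_j}1$. As the $\tau_j$ are algebraic, $P\Pi$ is defined over $F$.

Hence the $F$-Zariski closure $Y$ of $\Pi$ lies in $P\Pi$. By Conjecture \ref{conj Andre}, all geometric components of $Y$ have dimension at least $\dim G-r=\dim P$. Therefore $Y$ contains $P^\circ\Pi$, where $P^\circ$ is the identity component.

Let $\cal T\subset\cal A$ be the group of translations. By Step 3, the identity component of its preimage in $\cal H$ maps onto $\cal T$. By \eqref{eq equivariance}, the image of this component in $G$ lies in $P$, hence in $P^\circ$. So $\phi(Y)$ contains ${\cal T}\phi(\Pi)$. Thus any polynomial relation over $F$ between the periods of $M_0$ and the coordinates of the $J_{j,w}(\tau_j)$ stays true when the latter are replaced by arbitrary complex numbers. In other words, these coordinates are algebraically independent over the field generated by the periods of $M_0$. Since $M_0$ is arbitrary, (M1) finishes the proof.
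\end{proof}

\subsection{Values that are not periods}

Let $f\in\Z[x,y]$ be an irreducible positive definite form of degree $n\geq4$. For $k\geq1$ put $w=nk$, which is even, and
$$\Lambda_f(k)=\sum_{(x,y)\in\Z^2\setminus\{0\}}f(x,y)^{-k}.$$
We compute this sum with the help of the odd function
$$\Psi(z)=2\zeta(w)z^{w-1}-2\pi\sum_{y\geq1}\frac{\cot\pi yz}{y^{w-1}},\qquad z\in\C\setminus\R.$$
The partial fraction expansion of the cotangent gives
\begin{equation}\label{eq derivative}
\Psi^{(w-1)}=(w-1)!\,G_w,\qquad G_w(z)=\sum_{(p,q)\in\Z^2\setminus\{0\}}(pz+q)^{-w}.
\end{equation}
For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL_2(\Q)$ we write $(\Psi|A)(z)=\det A\cdot(cz+d)^{w-2}\Psi(Az)$. The formula of Lerch and Ramanujan (see \cite{BS}) says in particular that
\begin{equation}\label{eq Lerch}
z^{w-2}\Psi(-1/z)-\Psi(z)\in\pi^w\Q[z,z^{-1}].
\end{equation}

\begin{lemma}\label{lemma Psi}
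(a) $\Lambda_f(k)=\sum_\rho\Res_{z=\rho}f(z,1)^{-k}\Psi(z)$, where $\rho$ runs through the roots of $f(z,1)$.

(b) If $z$ is imaginary quadratic and $0\leq p\leq w-2$, then $\Psi^{(p)}(z)\in\PP$.
\end{lemma}

\begin{proof}
(a) For $y\geq1$ the residues of $f(z,1)^{-k}\cot\pi yz$ add up to zero, so
$$\sum_{x\in\Z}f(x,y)^{-k}=-\pi y^{1-w}\sum_\rho\Res_{z=\rho}f(z,1)^{-k}\cot\pi yz.$$
The terms with $y\leq-1$ give the same total as those with $y\geq1$. The terms with $y=0$ give $2\zeta(w)f(1,0)^{-k}$, which is the sum of the residues of $2\zeta(w)z^{w-1}f(z,1)^{-k}$.

(b) Since $\Psi$ is odd, we may take $z\in\HH$. By \eqref{eq derivative},
$$\Psi(z)=Q(z)+(w-1)\int_i^zG_w(u)(z-u)^{w-2}du,$$
where $Q$ is a polynomial of degree at most $w-2$. In view of \eqref{eq Eichler}, it is enough to prove that $Q\in\PP[z]$. For $\gamma\in SL_2(\Z)$ a change of variable gives
$$Q|\gamma-Q=(\Psi|\gamma-\Psi)-(w-1)\int_{\gamma^{-1}i}^iG_w(u)(z-u)^{w-2}du.$$
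The integral lies in $\PP[z]$. The difference $\Psi|\gamma-\Psi$ has coefficients in $\PP$ for $\gamma:z\mapsto z+1$, by periodicity of the cotangent, and for $\gamma:z\mapsto-1/z$, by \eqref{eq Lerch}. The map sending $Q$ to the two polynomials $Q|\gamma-Q$ is linear and defined over $\Q$. It is injective, since a periodic polynomial is constant and $z^{w-2}\neq1$. Hence $Q\in\PP[z]$.
\end{proof}

\begin{theorem}\label{thm values}
Assume Conjecture \ref{conj Andre}. For every irreducible positive definite form $f\in\Z[x,y]$ of degree at least $4$, the numbers $\Lambda_f(1),\Lambda_f(2),\Lambda_f(3),\dots$ are algebraically independent over $\PP$.
\end{theorem}

\begin{proof}
Choose representatives $\tau_1,\dots,\tau_r\in\HH$ of the $GL_2(\Q)$-orbits that contain a root of $f(z,1)$. They have degree $n$. Let $f_j$ be the monic minimal polynomial of $\tau_j$. We have to make sure that different roots in one orbit do not cancel each other in Lemma \ref{lemma Psi}(a).

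For a root $\rho$ in the orbit of $\tau_j$, choose an integer matrix $A_\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $A_\rho\tau_j=\rho$. Then $f(az+b,cz+d)=\kappa_\rho f_j(z)$, where $\kappa_\rho=f(a,c)>0$. The substitution $z\mapsto A_\rho z$ in the residue at $\rho$ gives
\begin{equation}\label{eq orbits}
\Lambda_f(k)=\sum_{j=1}^r\Res_{z=\tau_j}f_j(z)^{-k}\Psi_j(z),\qquad\Psi_j=\sum_{\rho\sim\tau_j}\kappa_\rho^{-k}\,\Psi|A_\rho.
\end{equation}
Bol's identity states that $(\Psi|A)^{(w-1)}(z)=(\det A)^w(cz+d)^{-w}\Psi^{(w-1)}(Az)$. Together with \eqref{eq derivative} it yields
$$\Psi_j^{(w-1)}(z)=(w-1)!\sum_{\rho\sim\tau_j}\kappa_\rho^{-k}(\det A_\rho)^w\sum_{(p,q)\in\Z^2A_\rho\setminus\{0\}}(pz+q)^{-w}.$$
Let $\ell\geq3$ be divisible by all $\det A_\rho$. Then $h_{j,w}=\pi^{-w}\Psi_j^{(w-1)}$ is an Eisenstein series of weight $w$ for $\Gamma(\ell)$ with algebraic Fourier coefficients. Since $w$ is even, every $\rho$ contributes a positive amount to its constant term. So $h_{j,w}\neq0$.

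The points $A_\rho i$ are imaginary quadratic. By Lemma \ref{lemma Psi}(b) and Taylor's formula at $i$,
$$\Psi_j^{(p)}(\tau_j)\in\PP+\frac{\pi^w}{(w-2-p)!}\int_i^{\tau_j}h_{j,w}(z)(\tau_j-z)^{w-2-p}dz\qquad(0\leq p\leq w-2).$$
The $j$-th residue in \eqref{eq orbits} is a $\Qbar$-linear combination of the $\Psi_j^{(p)}(\tau_j)$ with $p\leq k-1\leq w-2$, and the coefficient for $p=k-1$ is not zero. Therefore
$$\Lambda_f(k)\in\PP+\pi^w\sum_{j=1}^r\int_i^{\tau_j}h_{j,w}(z)\,g_{j,w}(z)\,dz,$$
with non-zero polynomials $g_{j,w}\in\Qbar[z]$ of degree at most $w-2$.

Thus $\Lambda_f(k)$ is a non-constant affine function, over $\PP$, of the integrals of weight $nk$ in Proposition \ref{prop independence}. Different values of $k$ involve disjoint sets of these integrals, and the Theorem follows.
\end{proof}

\begin{corollary}\label{cor values}
Assume Conjecture \ref{conj Andre}. Let $K$ be totally imaginary of degree $n\geq4$. For every integer $k\geq2$ and every $d$ with $2\leq d\leq n$, there is a positive cone $C$ of dimension $d$ such that $\zeta_{K;C}(k,\dots,k)$ is transcendental over $\PP$. In particular, Conjecture 4.5 of \cite{H1} fails for $K$.
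\end{corollary}

\begin{proof}
Write $K=\Q(\theta)$ with $\theta\in{\cal O}_K$, and let $f(x,y)=N(x+y\theta)$. This form is irreducible and positive definite. No conjugate of $\theta$ is real, so for each sign the conditions $\lambda\in\Omega$, $\pm\lambda\theta\in\Omega$ define a non-empty open cone in $K_\R$. Choose $\lambda_\pm\in{\cal O}_K$ in it. Then $C_\pm=\lambda_\pm\N\{1,\pm\theta\}$ is positive, and
$$\Lambda_f(k)=2\zeta(nk)\big(1+N(\theta)^{-k}\big)+2\sum_\pm N(\lambda_\pm)^k\,\zeta_{K;C_\pm}(k,\dots,k).$$
By Theorem \ref{thm values}, one of the cones $C_\pm$ settles the case $d=2$.

Suppose that $C=\N\{e_1,\dots,e_d\}$ has the required property and that $d<n$. Take $u\in{\cal O}_K\cap\Omega$ outside the span of $C$, and $q\in\N$ so large that $v=qe_d-u\in\Omega$. Split the cone $\N\{qe_1,\dots,qe_{d-1},u,v\}$ by comparing the coefficients of $u$ and $v$. It becomes the disjoint union of $qC$ and two positive cones of dimension $d+1$. So at least one of the three cones of dimension $d+1$ has a value that is transcendental over $\PP$.
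\end{proof}

\subsection{Final remarks}

1. Positivity of the cones cannot be dropped from Theorem \ref{thm poles}. Take $K=\Q(\sqrt2)$, $C_1=\N$, $C_2=\N\{\sqrt2\}$ and $s_2=2$. Then \eqref{eq norm} becomes
$$\sum_{a\geq1}a^{-2s_1}\sum_{b\geq1}(a^2-2b^2)^{-2}.$$
The inner sum is at most $2\zeta(2)$, and by Pell's equation it is at least $1$ for infinitely many $a$. By Landau's theorem there is a singularity with $0\leq s_1\leq1/2$, where both $L_1$ and $L_2$ are positive.

\medskip
2. Theorem \ref{thm poles} concerns the function of $nm$ variables. Its restriction \eqref{eq norm} has no new poles, but it may lose some, in a way that depends on the cones. For $C_1=C_2=\N\{1-i\}$ the restriction is $2^{-s_1-s_2}\zeta(2s_1,2s_2)$, which keeps the poles $H_{1,\nu}$ with $\nu$ even. Now replace $C_2$ by $\N\{1+i\}$. For $\nu\geq1$ the residue along $H_{1,\nu}$ is a multiple of $\partial_2^{\nu-1}\Phi_\s(v_1)$. After the restriction $\Phi_\s$ is even in $a_2$, so the poles with even $\nu\geq2$ disappear.

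\medskip
3. Corollary \ref{cor values} shows that \cite[Theorem 1]{H2} and Conjecture \ref{conj Andre} cannot both be true. The argument in \cite{H2} integrates a form that is not of top degree when $n>1$, and we were unable to verify that this form defines a class in the relevant relative cohomology.

\medskip
4. We have no unconditional disproof of Horozov's period conjecture. That would require showing that an explicit series is not a period, which is not known even for $e$. Our method also leaves the conjecture undecided for imaginary quadratic fields, where the points $\tau_j$ have complex multiplication, and for fields $K\neq\Q$ with a real embedding, where the forms $N(x+y\theta)$ are indefinite.

\begin{small}
\begin{thebibliography}{DGH}

\bibitem[AET]{AET} S. Akiyama, S. Egami, Y. Tanigawa, Analytic continuation of multiple zeta-functions and their values at non-positive integers, Acta Arith. 98 (2001), 107--116.

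\bibitem[An]{An} Y. Andr\'e, Une introduction aux motifs, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem[BT]{BT} B. Bakker, J. Tsimerman, Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture, arXiv:2208.05182.

\bibitem[BS]{BS} B. Berndt, A. Straub, Ramanujan's formula for $\zeta(2n+1)$, in: Exploring the Riemann Zeta Function, Springer, 2017, 13--34.

\bibitem[Be]{Be} C. Bertolin, P\'eriodes de 1-motifs et transcendance, J. Number Theory 97 (2002), 204--221.

\bibitem[DGH]{DGH} A. Diaconu, D. Goldfeld, J. Hoffstein, Multiple Dirichlet series and moments of zeta and $L$-functions, Compositio Math. 139 (2003), 297--360.

\bibitem[Es]{Es} D. Essouabri, Singularit\'es des s\'eries de Dirichlet associ\'ees \`a des polyn\^omes de plusieurs variables et applications en th\'eorie analytique des nombres, Ann. Inst. Fourier 47 (1997), 429--483.

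\bibitem[GS]{GS} V. Guillemin, S. Sternberg, Riemann sums over polytopes, Ann. Inst. Fourier 57 (2007), 2183--2195.

\bibitem[Hi]{Hi} H. Hida, Elementary Theory of $L$-functions and Eisenstein Series, Cambridge Univ. Press, 1993.

\bibitem[H\"o]{Ho} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.

\bibitem[H1]{H1} I. Horozov, Multiple Dedekind zeta functions, arXiv:1101.1594.

\bibitem[H2]{H2} I. Horozov, Multiple Dedekind zeta values are periods of mixed Tate motives, arXiv:1612.03693.

\bibitem[HMS]{HMS} A. Huber, S. M\"uller-Stach, Periods and Nori Motives, Springer, 2017.

\bibitem[Im]{Im} H. Imai, On the Hodge groups of some abelian varieties, K\=odai Math. Sem. Rep. 27 (1976), 367--372.

\bibitem[Ko]{Ko} Y. Komori, An integral representation of multiple Hurwitz--Lerch zeta functions and generalized multiple Bernoulli numbers, Q. J. Math. 61 (2010), 437--496.

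\bibitem[KZ]{KZ} M. Kontsevich, D. Zagier, Periods, in: Mathematics Unlimited, 2001 and Beyond, Springer, 2001, 771--808.

\bibitem[Lo]{Lo} D. L\'opez, Pole structure of Shintani zeta functions and Newton polytopes, arXiv:2205.15620.

\bibitem[Ma]{Ma} J. Matuzas, Generic polar divisors and flag residues for root-system zeta functions, arXiv:2607.18945.

\bibitem[Zh]{Zh} J. Zhao, Analytic continuation of multiple zeta functions, Proc. Amer. Math. Soc. 128 (2000), 1275--1283.

\end{thebibliography}
\end{small}

\end{document}
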